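\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Oblivious transfer from multiplication modulo a prime and interpolation in towers of number fields}
\author{Claude}
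\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One oblivious linear evaluation (OLE) over a field of characteristic $2$ is known
to yield a number of oblivious transfers linear in the bit length of the field.
We prove the same for prime fields, with statistical security against
semi-honest parties.
\begin{itemize}
\item One OLE over $\F_p$, with no further communication, yields
$(1/135-o(1))\log p$ independent bit oblivious transfers, with error
$p^{-\Omega(1)}$. The oblivious transfer capacity of this primitive is
$\Theta(\log p)$.
\item For any prime $\ell$, it yields OLEs over $\F_\ell$ at a rate which tends
to $1/2$ as $\ell$ grows. No one-call reduction of this kind has asymptotic
rate above $1/2$.
\item The rate stays positive for an arbitrary modulus, and for circuits of
polynomial size if the error is allowed to be inverse polynomial.
\end{itemize}
The inputs are lifted, with Gaussian randomness, to a number field of bounded
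root discriminant in which both characteristics split completely.
\end{abstract}

\tableofcontents

\section*{Introduction}

In an \emph{oblivious linear evaluation} (OLE) over a finite commutative ring
$R$, Alice holds $a,b\in R$ and Bob holds $x\in R$. Bob learns $ax+b$ and nothing
more, and Alice learns nothing. An OLE over $\F_2$ is the same thing as an
oblivious transfer (OT) of one bit out of two, and an OLE over $\F_2^k$, with
componentwise product, amounts to $k$ independent OTs. Against semi-honest
parties, two OTs suffice to evaluate an AND gate of a Boolean
circuit~\cite{GMW}.

Many natural implementations of OLE work over a large ring, often a prime field.
This raises a basic question: how many OTs is one large OLE worth? An
information-theoretic argument shows that an OLE over $\F_q$ is worth at most
$\log q$ of them~\cite{AC}. The problem is whether this order of magnitude can be
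reached.

For $q=2^n$ it can. Block, Maji and Nguyen~\cite{BMN} and Cascudo, Cramer, Xing
and Yuan~\cite{CCXY} embed $\Omega(n)$ products in $\F_2$ into one product in
$\F_{2^n}$, by running the Chudnovsky-Chudnovsky algorithm~\cite{ChCh} backwards.
Their maps are $\F_2$-linear, and this is also what makes it easy to hide Alice's
input. There is no nonzero additive map from $\F_2^k$ to a field of odd
characteristic, so the method does not extend to prime fields.

Two techniques are available in that case. Brakerski, Branco, D\"ottling and
Pu~\cite{BBDP} privately emulate the group $\Z/2\Z$ inside $\Z/p\Z$, with one bit
in each element. To fit many bits in one element, one can compute with masked
integers and apply the Chinese remainder theorem, taking one OT from each small
prime. (The same theorem is used for the opposite reduction in~\cite{DHIM}.) Since
the product of the first $k$ primes has about $k\log k$ bits, this gives only
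\begin{equation}
\label{crt}
\Theta\left(\frac{\log p}{\log\log p}\right)
\end{equation}
transfers. We know of no earlier reduction with positive rate.

\medskip

Our main result is Theorem~\ref{main}. In its simplest case it says that if $p$
and $\ell$ are primes, $d$ is of the form $3^i5^j$, and
\begin{equation}
\label{intro-main}
\log p>d\,(2\log\ell+133),
\end{equation}
then one OLE over $\F_p$ gives $d$ OLEs over $\F_\ell$. The outputs are always
correct, and the privacy error is at most $6\cdot3^{-d}$. Taking $\ell=2$ removes
the denominator in~\eqref{crt}, and determines the OT capacity of OLE over $\F_p$
up to an absolute constant (Corollary~\ref{capacity}). Moreover the coefficient
$2$ in~\eqref{intro-main} is optimal for reductions that make one call and send
no other message (Proposition~\ref{lower} and Corollary~\ref{rates}).

The proof has three parts.
\begin{enumerate}[a)]
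\item \emph{Interpolation.} The parties lift their inputs to small integers of a
number field, and reduce these modulo a prime above $p$. The result is small
enough to be recovered from its residue.
\item \emph{Privacy.} The recovered integer must reveal only its class modulo
$\ell$. A mask that swamps each of the $d$ conjugates would cost far too much. We
let Alice draw her lifts from discrete Gaussians, and show that a constant factor
in their widths gives an exponentially small error. With a), this is
Theorem~\ref{generic}.
\item \emph{Fields.} We need number fields in which $p$ and $\ell$ both split
completely, with root discriminant bounded independently of $p$ and $\ell$, and
with degrees that leave no multiplicative gaps. They are provided by
Proposition~\ref{fields}.
\end{enumerate}
Each part has precedents. Number fields replace curves in the codes of
Lenstra~\cite{Lenstra} and Guruswami~\cite{Guruswami}. They were recently used to
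encode Boolean inner products by integers in fine-grained complexity~\cite{SXY},
where privacy plays no role. Gaussian convolution~\cite{Peikert} is an established
alternative to large masks~\cite{BdMW,BBDP,dCK}, and Peikert and Rosen~\cite{PR}
observed that a small root discriminant makes Gaussians on ideal lattices smooth
at small width. Part c) is an application of the Golod-Shafarevich inequality to
tame towers with split primes, as in~\cite{HM}.

Section~\ref{efficient} treats arbitrary moduli and the size of the circuits. All
our security statements concern semi-honest parties. The numerical constants have
not been optimized, and the results are asymptotic in nature.

\medskip

\emph{Conventions.} Logarithms and entropies are in base $2$. The distance between
two probability laws is the total variation distance. Rings are commutative with
unity, and $R^k$ is the product ring. We write $\Z_N$ for $\Z/N\Z$.

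\section{Reductions between linear evaluations}

\begin{definition}
\label{def}
Let $R$ and $S$ be finite rings and let $\eps\geq0$. An \emph{$\eps$-reduction of
$R$ to $S$} consists of:
\begin{itemize}
\item a randomized map $\Enc:R^2\to S^2$, used by Alice;
\item maps $X:R\to S$ and $\Dec:R\times S\to R$, used by Bob;
\item a randomized map $\Sim:R^2\to S$, the simulator.
\end{itemize}
For all $a,b,x\in R$, putting $(A,B)=\Enc(a,b)$ and $y=AX(x)+B$, we require:
\begin{enumerate}[(i)]
\item $\Dec(x,y)=ax+b$ with probability at least $1-\eps$;
\item the law of $y$ is at distance at most $\eps$ from that of $\Sim(x,ax+b)$.
\end{enumerate}
The reduction is \emph{exact} if the equality in (i) holds with probability $1$.
\end{definition}

The associated protocol makes one OLE over $S$, with inputs $(A,B)$ and $X(x)$.
Alice receives nothing and Bob receives only $y$. So this is a statistically
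secure realization of OLE over $R$, in the usual semi-honest sense.

\begin{lemma}
\label{compose}
Exact reductions have the following properties.
\begin{enumerate}[a)]
\item An $\eps$-reduction of $R$ to $S$ and an $\eps'$-reduction of $S$ to $S'$
give an $(\eps+\eps')$-reduction of $R$ to $S'$.
\item An $\eps$-reduction of $R$ to $S$ gives an $m\eps$-reduction of $R^m$ to
$S^m$.
\item An $\eps$-reduction of $R\times R'$ to $S$ gives one of $R$ to $S$.
\end{enumerate}
The resulting reductions are again exact.
\end{lemma}
\begin{proof}
For a), compose the encoders and the decoders. The last value received by Bob is
within $\eps'$ of $\Sim'(X(x),y)$, and $y$ is within $\eps$ of $\Sim(x,ax+b)$.
Thus $\Sim'(X(x),\Sim(x,ax+b))$ is a simulator. For b), use independent
randomness in the $m$ components. For c), set the inputs in $R'$ to zero.
\end{proof}

The next bound is a counterpart of the inequality $n\geq2k-1$ for linear
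embeddings of $k$ products into an extension of degree $n$. Here the encoders are
arbitrary, and there is no condition on the characteristic.

\begin{proposition}
\label{lower}
Let $F$ be a finite field, $M\geq2$, $k\geq1$ and $\eps<1/6$. If there is an
$\eps$-reduction of $\Z_M^k$ to $F$, then
\begin{equation}
\log|F|\geq(2k-1-8\eps k)\log M-4.
\end{equation}
\end{proposition}
\begin{proof}
Put $L=\log M$. Let $W=(a,b)$ be uniform, and draw $(A,B)=\Enc(a,b)$ once. Consider
the inputs $x=0$ and $x'=e_1=(1,0,\dots,0)$. Let $y,y'$ be the corresponding values
received by Bob, and let
\[
z=b,\qquad z'=b+a_1e_1
\]
be the intended outputs. Put $y^*=\Sim(0,z)$.

We first show $X(x)\neq X(x')$. Otherwise $y=y'$, so $y$ determines $z$ and $z'$,
hence $a_1$, with probability at least $1-2\eps$. But $a_1$ is independent of
$y^*$. By (ii) it cannot be guessed from $y$ with probability above $1/2+\eps$.
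This contradicts $\eps<1/6$.

As $F$ is a field, $(y,y')$ now determines $(A,B)$, and hence the value Bob would
receive on input $(1,\dots,1)$. Decoding this value and $y$ recovers $a+b$ and
$b$, except with probability $2\eps$. By Fano's inequality,
\begin{equation}
\label{fano}
H(W\mid y,y')\leq1+4\eps kL.
\end{equation}

Next, $H(W\mid y^*)\geq H(W\mid z)=kL$. Conditionally on $W$, couple $y$ and $y^*$
so that they differ with probability at most $\eps$. Let $E$ be the indicator of
$y\neq y^*$. Then
\begin{equation}
\label{priv}
\begin{split}
H(W\mid y)&\geq\Pr[E=0]\,H(W\mid y^*,E=0)\\
&\geq H(W\mid y^*,E)-2\eps kL\;\geq\;kL-1-2\eps kL.
\end{split}
\end{equation}
Finally $I(z;z')=(k-1)L$, and Fano's inequality gives
\begin{equation}
\label{common}
I(y;y')\geq I(z;z')-H(z\mid y)-H(z'\mid y')\geq(k-1)L-2-2\eps kL.
\end{equation}
We conclude by inserting \eqref{fano}, \eqref{priv} and \eqref{common} in
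\[
\log|F|\geq H(y'\mid y)+I(y;y')\geq H(W\mid y)-H(W\mid y,y')+I(y;y').\qedhere
\]
\end{proof}

\section{Gaussians on residue classes}
\label{gauss}

In this section and the next, $K$ is a totally real number field of degree $d$,
with ring of integers $\cO$ and discriminant at most $\Delta^d$. The real
embeddings identify $K$ with a subring of $\R^d$. We write $\xi_1,\dots,\xi_d$ for
the coordinates of $\xi$, and $\Nm\xi=\prod_v\xi_v$. The Euclidean norm is
$\|\xi\|$, and $\|\xi\|_1=\sum_v|\xi_v|$.

Fix an integer $M\geq2$, and put
\begin{equation}
\Lambda=M\cO,\qquad s=M\Delta.
\end{equation}
Let $V$ be the covolume of $\Lambda$. The scalar product of $\R^d$ restricts to the
trace form on $K$, so the dual lattice $\Lambda^*$ is $M^{-1}$ times the inverse
different. Consequently
\begin{equation}
\label{dualnorm}
|\Nm\xi|\geq s^{-d}\qquad\text{for all nonzero $\xi\in\Lambda^*$.}
\end{equation}

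\begin{definition}
For $t=(t_1,\dots,t_d)$ with positive entries, let
\[
g_t(\xi)=\exp\Bigl(-\pi\sum_v\xi_v^2/t_v^2\Bigr).
\]
For a coset $C$ of $\Lambda$ in $\R^d$, let $g_t(C)=\sum_{\xi\in C}g_t(\xi)$. The
\emph{discrete Gaussian} $D_{C,t}$ is the law on $C$ with weights
$g_t(\xi)/g_t(C)$. A scalar $t$ stands for $(t,\dots,t)$.
\end{definition}

The two lemmas below are variants of standard estimates~\cite{Banaszczyk,MR,PR}.
We prove them in the form we need. It matters that the first depends only on the
product of the widths.

\begin{lemma}
\label{smooth}
Suppose $\prod_vt_v\geq s^d$. Then for every coset $C$ of $\Lambda$ in $\R^d$,
\begin{equation}
g_t(C)=\frac{\prod_vt_v}{V}\,(1+\theta)\qquad\text{with }|\theta|\leq4^{-d}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Lambda'$ be the lattice of the vectors $(t_1\xi_1,\dots,t_d\xi_d)$ with
$\xi\in\Lambda^*$. Poisson summation gives the stated formula with
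\[
|\theta|\leq\sum_{w\in\Lambda'\setminus\{0\}}e^{-\pi\|w\|^2}.
\]
By~\eqref{dualnorm} and the inequality of arithmetic and geometric means, every
nonzero $w\in\Lambda'$ satisfies
\[
\|w\|^2\geq d\Bigl(\prod_vt_v|\xi_v|\Bigr)^{2/d}\geq d.
\]
The open balls of radius $\sqrt d/2$ centered on $\Lambda'$ are therefore disjoint.
Comparing volumes, at most $(2i+3)^d$ points of $\Lambda'$ have norm less than
$(i+1)\sqrt d$. Hence
\[
|\theta|\leq\sum_{i\geq1}\bigl((2i+3)e^{-\pi i^2}\bigr)^d
\leq\Bigl(\sum_{i\geq1}(2i+3)e^{-\pi i^2}\Bigr)^d,
\]
and the last sum is less than $0.22$.
\end{proof}

\begin{lemma}
\label{tail}
Let $t\geq s$ be a scalar, and let $\xi$ have law $D_{C,t}$. Then
\begin{equation}
\Pr\bigl[\|\xi\|>t\sqrt d\,\bigr]\leq2\cdot3^{-d}.
\end{equation}
In particular every coset of $\Lambda$ contains a point of norm at most $s\sqrt d$.
\end{lemma}
\begin{proof}
By Lemma~\ref{smooth}, the expectation of $\exp(\pi\|\xi\|^2/2t^2)$ is
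\[
\frac{g_{\sqrt2\,t}(C)}{g_t(C)}\leq2^{d/2}\,\frac{1+4^{-d}}{1-4^{-d}}\leq2\cdot2^{d/2}.
\]
Apply Markov's inequality and note that $\sqrt2\,e^{-\pi/2}<1/3$. For the last
assertion take $t=s$, and observe that $2\cdot3^{-d}<1$.
\end{proof}

\section{The interpolation protocol}

We keep the notation of Section~\ref{gauss}, and put
\begin{equation}
\sigma=2s,\qquad\tau=2s^2.
\end{equation}
Elements of $\cO/M\cO$ are viewed as cosets of $\Lambda$.

\begin{proposition}
\label{convolution}
Let $a,b,x\in\cO/M\cO$, and let $\beta\in x$ satisfy $\|\beta\|\leq s\sqrt d$.
Draw $\alpha$ from $D_{a,\sigma}$ and, independently, $\rho$ from $D_{b,\tau}$.
Then the law of $\alpha\beta+\rho$ is at distance at most $2\cdot4^{-d}$ from
$D_{ax+b,\,t}$, where
\begin{equation}
\label{widths}
t_v=\sqrt{\tau^2+\sigma^2\beta_v^2}.
\end{equation}
\end{proposition}
\begin{proof}
The element $\alpha\beta+\rho$ lies in the coset $ax+b$. Let $\gamma$ be any point
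of this coset. For every $\alpha\in a$ we have $\gamma-\alpha\beta\in b$, so
\begin{equation}
\label{law}
\Pr[\alpha\beta+\rho=\gamma]
=\frac{1}{g_\sigma(a)g_\tau(b)}\sum_{\alpha\in a}g_\sigma(\alpha)\,g_\tau(\gamma-\alpha\beta).
\end{equation}
Define $u_v>0$ and $c_v$ by
\[
\frac1{u_v^2}=\frac1{\sigma^2}+\frac{\beta_v^2}{\tau^2},\qquad
c_v=\frac{u_v^2\beta_v\gamma_v}{\tau^2}.
\]
Completing the square gives
\[
\frac{\alpha_v^2}{\sigma^2}+\frac{(\gamma_v-\alpha_v\beta_v)^2}{\tau^2}
=\frac{(\alpha_v-c_v)^2}{u_v^2}+\frac{\gamma_v^2}{t_v^2}.
\]
The sum in~\eqref{law} is thus equal to $g_t(\gamma)\,g_u(a-c)$, where $a-c$ is the
coset $a$ translated by $-c\in\R^d$. The widths $u_v$ do not depend on $\gamma$, and
\[
\Bigl(\prod_v\frac1{u_v^2}\Bigr)^{1/d}\leq\frac1d\sum_v\frac1{u_v^2}
=\frac1{\sigma^2}+\frac{\|\beta\|^2}{d\tau^2}\leq\frac1{2s^2}.
\]
So Lemma~\ref{smooth} applies to $g_u(a-c)$. It shows that~\eqref{law} is
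proportional to $g_t(\gamma)(1+\theta_\gamma)$, with $|\theta_\gamma|\leq4^{-d}$ and
a constant of proportionality independent of $\gamma$. After normalization,
\[
\Pr[\alpha\beta+\rho=\gamma]\geq\frac{1-4^{-d}}{1+4^{-d}}\,D_{ax+b,\,t}(\gamma)
\geq(1-2\cdot4^{-d})\,D_{ax+b,\,t}(\gamma)
\]
for every $\gamma$. The bound on the distance follows.
\end{proof}

\begin{theorem}
\label{generic}
Let $K$ be a totally real field of degree $d$ and discriminant at most $\Delta^d$.
Let $M\geq2$, and let $I$ be a nonzero ideal of $\cO$ such that
\begin{equation}
\label{size}
|\cO/I|>(8M^2\Delta^2)^d.
\end{equation}
Then there is an exact $\eps$-reduction of $\cO/M\cO$ to $\cO/I$, with
$\eps=6\cdot3^{-d}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{tail} we can fix, in each class $x$, an element $\beta=\beta(x)$ with
$\|\beta\|\leq s\sqrt d$. The encoders are as follows.
\begin{itemize}
\item Bob uses $X(x)=\beta\bmod I$.
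\item Alice draws $\alpha$ from $D_{a,\sigma}$, conditioned on
$\|\alpha\|\leq\sigma\sqrt d$. Independently she draws $\rho$ from $D_{b,\tau}$,
conditioned on $\|\rho\|\leq\tau\sqrt d$. She uses $A=\alpha\bmod I$ and
$B=\rho\bmod I$.
\end{itemize}
Bob then receives the class modulo $I$ of $\gamma=\alpha\beta+\rho$.

\smallskip

\emph{Correctness.} By the Cauchy-Schwarz inequality,
\[
\|\gamma\|_1\leq\|\alpha\|\,\|\beta\|+\sqrt d\,\|\rho\|\leq4s^2d.
\]
Suppose $\gamma'\in\cO$ obeys the same bound and is congruent to $\gamma$ modulo
$I$. Then $\delta=\gamma-\gamma'$ lies in $I$, and
\[
|\Nm\delta|\leq\bigl(\|\delta\|_1/d\bigr)^d\leq(8s^2)^d<|\cO/I|.
\]
The norm of an element of $I$ is a multiple of $|\cO/I|$, so $\delta=0$. Hence
$\gamma$ is determined by its class modulo $I$. The decoder outputs
$\gamma\bmod M$, which is $ax+b$.

\smallskip

\emph{Privacy.} Given $x$ and $z=ax+b$, the simulator computes $\beta(x)$ and the
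widths~\eqref{widths}. It draws a point from $D_{z,t}$ and reduces it modulo $I$.
By Lemma~\ref{tail}, each of Alice's two conditionings changes her law by at most
$2\cdot3^{-d}$. With Proposition~\ref{convolution}, the error is at most
$4\cdot3^{-d}+2\cdot4^{-d}\leq6\cdot3^{-d}$.
\end{proof}

\begin{remark}
The two factors are treated differently. Bob's lift only has to be short on
average over the embeddings, and a few of its conjugates may be much larger than
$\tau$. In those coordinates $\gamma$ reveals much about $\alpha$. But a nonzero
vector of $\Lambda^*$ cannot be concentrated on a few coordinates without being
long, by~\eqref{dualnorm}, and so the class of $\alpha$ stays hidden. This is what
allows a cost of $O(1)$ bits per coordinate when $M$ and $\Delta$ are fixed.
\end{remark}

\section{Fields with two split primes}

Let
\begin{equation}
\cD=\{3^i5^j:\ i,j\geq0\}.
\end{equation}

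\begin{proposition}
\label{fields}
Let $p$ and $\ell$ be primes, possibly equal, and let $d\in\cD$. There is a totally
real field of degree $d$ and discriminant at most $2^{65d}$ in which $p$ and $\ell$
split completely.
\end{proposition}

For a pro-$r$ group $G$, write $h^i(G)=\dim H^i(G,\F_r)$. We use two classical
results, both found in~\cite{Koch} (Chapters 11 and 7 respectively).
\begin{itemize}
\item (Shafarevich, Koch.) Let $r$ be an odd prime, and let $T$ be a finite set of
primes congruent to $1$ modulo $r$. The Galois group of the maximal pro-$r$
extension of $\Q$ unramified outside $T$ has $h^1=|T|$, and has a presentation with
$|T|$ generators and $|T|$ relations.
\item (Golod-Shafarevich.) A nontrivial finite $r$-group satisfies $h^2>(h^1)^2/4$.
\end{itemize}

\begin{proof}
The ten primes
\[
31,\ 61,\ 151,\ 181,\ 211,\ 241,\ 271,\ 331,\ 421,\ 541
\]
are congruent to $1$ modulo $15$. Let $T$ consist of eight of them, different from
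$p$ and $\ell$. The product of the eight largest is less than $2.9\cdot10^{19}$, so
$\prod_{t\in T}t<2^{65}$.

Let $r\in\{3,5\}$, and consider the maximal pro-$r$ extension of $\Q$ unramified
outside $T$. Both $p$ and $\ell$ are unramified in it. Let $G$ be the quotient of
its Galois group by the closed normal subgroup generated by a Frobenius element at
$p$ and one at $\ell$. These two primes split completely in the extension
corresponding to $G$.

We claim that $G$ is infinite. We have $h^1(G)\geq8-2=6$. Also $G$ has a
presentation with $8$ generators and at most $10$ relations. The five-term exact
sequence of this presentation gives $h^2(G)-h^1(G)\leq10-8$. If $G$ were finite, we
would get $h^1(G)+2>h^1(G)^2/4$, which fails for $h^1(G)\geq6$.

So $G$ has arbitrarily large finite quotients, and being pro-$r$, it has a quotient
of order $r^i$ for every $i$. Write $d=3^i5^j$. Take a quotient of order $3^i$ for
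$r=3$ and one of order $5^j$ for $r=5$, and let $K$ be the compositum of the
corresponding fields.

Then $K$ is Galois over $\Q$ of odd degree $d$, hence totally real. It is
unramified outside $T$, and $p$ and $\ell$ split completely in it. A prime $t\in T$
does not divide $d$, so it is at most tamely ramified, and its exponent in the
discriminant is less than $d$. This gives the stated bound.
\end{proof}

We used two towers in order to have many degrees.

\begin{lemma}
\label{dense}
The ratio of consecutive elements of $\cD$ tends to $1$.
\end{lemma}
\begin{proof}
Let $\delta>0$. As $\log5/\log3$ is irrational, there is a $J$ such that the numbers
$j\log5$, for $0\leq j\leq J$, meet every arc of length $\delta$ in $\R/(\log3)\Z$.
Every interval of length $\delta$ to the right of $J\log5$ then contains some
$i\log3+j\log5$ with $i,j\geq0$.
\end{proof}

\section{The rate of prime fields}

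\begin{theorem}
\label{main}
Let $N$ and $M$ be prime powers, let $d\in\cD$, and let $1\leq j\leq d$. If
\begin{equation}
N^j>(2^{133}M^2)^d,
\end{equation}
then there is an exact $\eps$-reduction of $\Z_M^d$ to $\Z_N^j$, with
$\eps=6\cdot3^{-d}$.
\end{theorem}
\begin{proof}
Write $N=p^e$ and $M=\ell^f$, and take $K$ from Proposition~\ref{fields}. Since
$\ell$ splits completely, $\cO/M\cO\simeq\Z_M^d$. Since $p$ splits completely,
there are distinct primes $\fp_1,\dots,\fp_j$ above it, and
$I=(\fp_1\cdots\fp_j)^e$ satisfies $\cO/I\simeq\Z_N^j$. Apply Theorem~\ref{generic}
with $\Delta=2^{65}$.
\end{proof}

\begin{definition}
Let $k_M(p)$ be the largest $k$ for which $\Z_M^k$ has a $(1/\log p)$-reduction to
$\F_p$. With $p$ running through the primes, put
\[
r_M=\liminf_{p\to\infty}\frac{k_M(p)\log M}{\log p},\qquad
R_M=\limsup_{p\to\infty}\frac{k_M(p)\log M}{\log p}.
\]
\end{definition}

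\begin{corollary}
\label{rates}
For every prime power $M$,
\begin{equation}
\frac{1}{2+133/\log M}\;\leq\;r_M\;\leq\;R_M\;\leq\;\frac12.
\end{equation}
In particular $r_2\geq1/135$, and $r_M$ and $R_M$ tend to $1/2$ as $M\to\infty$. The
lower bound is attained by exact reductions with error $p^{-\Omega(1/\log M)}$.
\end{corollary}
\begin{proof}
Let $d$ be the largest element of $\cD$ with $(2^{133}M^2)^d<p$. By
Lemma~\ref{dense},
\[
d=(1-o(1))\frac{\log p}{2\log M+133}.
\]
Theorem~\ref{main} with $j=1$ gives a reduction with error $6\cdot3^{-d}$, which is
less than $1/\log p$ for large $p$. The upper bound is Proposition~\ref{lower}.
\end{proof}

One may also fix $p$ and allow many calls. The \emph{OT capacity} $C(p)$ is the
supremum of the asymptotic ratios $k/j$ at which $j$ OLEs over $\F_p$ yield $k$
independent bit OTs. Here the protocols may be interactive, with unlimited
communication, and their semi-honest statistical error must tend to $0$.

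\begin{corollary}
\label{capacity}
For every prime $p>2^{135}$,
\begin{equation}
\frac{\log p}{135}\leq C(p)\leq\log p.
\end{equation}
\end{corollary}
\begin{proof}
For $d\in\cD$ put $j=\lfloor135d/\log p\rfloor+1$. Then $j\leq d$ and
$p^j>2^{135d}$. Theorem~\ref{main} with $M=2$ gives $d$ transfers from $j$ calls,
with error $6\cdot3^{-d}$. Letting $d\to\infty$ proves the lower bound.

The upper bound is known. A call can be replaced by one sample of the source
$U=(A,B)$, $V=(X,AX+B)$, with $A,B,X$ uniform, by the precomputation argument
of~\cite{Beaver}. Also $k$ bit transfers with the same choice bit make one transfer
of $k$-bit strings. By~\cite{AC}, the length of the strings that can be transferred
is asymptotically at most $I(U;V)$ per sample. Here $I(U;V)=\log p$.
\end{proof}

\section{Arbitrary moduli and efficient reductions}
\label{efficient}

A modulus with many prime factors would require many split primes. We avoid this by
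first passing to an auxiliary prime, using Kronecker substitution and the usual
masking of integers.

\begin{lemma}
\label{pack}
Let $P$ be a prime, $1\leq m\leq P$ and $U\geq1$. Put $W=mP^2+PU$. For every integer
$N\geq W^{2m-1}$ there is an exact $(2m^2P/U)$-reduction of $\F_P^m$ to $\Z_N$.
\end{lemma}
\begin{proof}
Fix $m$ distinct points of $\F_P$. Represent $a$ and $x$ by the polynomials of degree
less than $m$ that take these values at the $m$ points. Represent $b$ by a uniformly
random polynomial of degree at most $2m-2$ with the values $b$. Let
$\tilde a,\tilde x,\tilde b$ be the lifts with coefficients in $[0,P)$. Alice also
draws a polynomial $u$ of degree at most $2m-2$, with independent coefficients
uniform in $\{0,\dots,U-1\}$. The encodings are
\[
A=\tilde a(W),\qquad B=\tilde b(W)+Pu(W),\qquad X=\tilde x(W).
\]
The coefficients of $Y=\tilde a\tilde x+\tilde b+Pu$ lie in $[0,W)$, so
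$AX+B=Y(W)<N$. Bob reads $Y$ from the digits in base $W$, reduces it modulo $P$, and
evaluates it at the $m$ points. He obtains $ax+b$.

The polynomial $Y\bmod P$ is uniform among those of degree at most $2m-2$ with values
$ax+b$. Let $\tilde y$ be its lift with coefficients in $[0,P)$. Then
$Y=\tilde y+P(w+u)$, where $w$ has coefficients in $[0,mP]$, and $u$ is independent
of $(\tilde y,w)$. Given $(\tilde y,w)$, the law of $w+u$ is within $(2m-1)mP/U$ of
that of $u$. The simulator therefore draws $\tilde y$ and $u$, and outputs
$(\tilde y+Pu)(W)$.
\end{proof}

\begin{corollary}
Let $M$ be a prime power and $d\in\cD$. For every integer
$N\geq16\,(2^{267}M^4)^d$ there is an exact $(7\cdot2^{-d})$-reduction of $\Z_M^d$ to
$\Z_N$.
\end{corollary}
\begin{proof}
Put $Q=(2^{133}M^2)^d$, and choose a prime $P$ with $Q<P<2Q$. In Lemma~\ref{pack}
take $m=1$ and $U=2^{d+1}P$. The error is $2^{-d}$, and $W\leq2^{d+4}Q^2\leq N$.
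Compose with Theorem~\ref{main}.
\end{proof}

So far we have ignored the cost of the local computations. Lemma~\ref{pack} lets us
work with a field of logarithmic degree, for which everything can be tabulated.

\begin{theorem}
\label{circuits}
Let $N\geq2$ be any integer, let $n=\lfloor\log N\rfloor$, and let $0<\eps<1$ satisfy
$\log(16n/\eps)\leq n/1650$. For some $k\geq n/1100$ there is an exact
$\eps$-reduction of $\F_2^k$ to $\Z_N$ in which $\Enc$, $X$ and $\Dec$ are computed by
Boolean circuits of size $(n/\eps)^{O(1)}$, with uniform random bits.
\end{theorem}
\begin{proof}
Let $d$ be the least power of $3$ with $2^d\geq16n/\eps$. Then $d<3\log(16n/\eps)$, so
$550d<n$. Choose a prime $P$ with $2^{135d}<P<2^{135d+1}$, and put
\[
m=\lfloor n/550d\rfloor,\qquad U=4^dP,\qquad k=md.
\]
We have $1\leq m\leq n\leq P$ and $k\geq n/1100$. In Lemma~\ref{pack},
\[
W=(m+4^d)P^2\leq2^{275d},\qquad\text{so}\qquad W^{2m-1}\leq2^n\leq N.
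\]
This reduces $\F_P^m$ to $\Z_N$ with error $2m^2/4^d\leq\eps/128$. The computations
are polynomial interpolation and integer arithmetic. Generating the uniform choices
from random bits can be done with an additional error of at most $\eps/4$.

Now consider the reduction of $\F_2^d$ to $\F_P$ given by Theorem~\ref{main}. Bob's
two maps have inputs of $O(d)$ bits. Alice's lifts lie in a ball of radius
$\tau\sqrt d$, where $\tau$ is an absolute constant. Distinct elements of $\cO$ are at
distance at least $\sqrt d$, since a nonzero element has $|\Nm\xi|\geq1$. So this
ball contains at most $(2\tau+1)^d$ of them. Each of her two laws can therefore be
sampled from $O(d)$ random bits, to within $3^{-d}$, without enlarging its support.

All the maps of this reduction are thus tables of size $2^{O(d)}=(n/\eps)^{O(1)}$. It
remains exact, and its error is at most $8\cdot3^{-d}$. The error of $m$ copies is at
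most $8n2^{-d}\leq\eps/2$. We conclude by Lemma~\ref{compose}.
\end{proof}

\begin{remark}
The circuits in Theorem~\ref{circuits} are not claimed to be uniform: the tables,
which depend only on $d$, are given as advice. The simulator can be made efficient
too, if we double the error. On input $(x,z)$, it runs the protocol with $a=0$ and
$b=z$.
\end{remark}

\begin{question}
Corollary~\ref{rates} identifies the rate of one-call reductions in the limit
$M\to\infty$, but leaves a wide gap for $M=2$. Do $r_2$ and $R_2$ coincide, and what is
their value? Can interaction raise the rate above $1/2$? Finally, our reductions
have a small but nonzero privacy error. Does one OLE over $\F_p$ yield
$\Omega(\log p)$ transfers with perfect security?
\end{question}

\end{document}
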